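\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ss}{S^\star}
\newcommand{\ts}{\theta^\star}
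\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\tv}{\mathrm{d}_{\mathsf{TV}}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\NS}{\mathsf{NS}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\logit}{logit}

\title{Statistics With Unknown Truncation:\\ The Optimal Exponents for Time and for Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating a $d$-dimensional distribution to total variation distance $\eps$ from samples that are revealed only when they land in an unknown set. For Gaussians and sets of constant mass and Gaussian surface area $\Gamma$, Lee, Mehrotra, and Zampetakis (FOCS'24) gave a $d^{\Gamma^2\poly(1/\eps)}$ time algorithm. Diakonikolas, Kane, Pittas, and Zarifis (COLT'24) proved a statistical query (SQ) lower bound of $d^{\Omega(\eps^{-0.15})}$. We determine the exponent up to a constant factor.
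\begin{enumerate}
\item Any Gaussian can be estimated in time $d^{O(\Gamma^2/\eps^2)}$, and SQ algorithms need complexity $d^{\Omega(\Gamma^2/\eps^2)}$. Neither exponent hides a logarithm.
\item As $d\to\infty$, the number of samples that is necessary and sufficient for unrestricted estimators is $d^{\Theta(\Gamma^2/(\eps^2\log(1/\eps)))}$. Thus the statistical and computational exponents differ by a factor $\Theta(\log(1/\eps))$.
\item For the exponential families of Lee, Mehrotra, and Zampetakis, it is enough that polynomials approximate the set to $L_2$ error $c\sqrt\eps$, or to $L_1$ error $c\eps$ while staying bounded below. Earlier algorithms needed error $\eps^{C}$ for a large constant $C$.
\end{enumerate}
If the set has mass $\alpha$, the exponents in the first two results scale as $\alpha^{-6}$ when $\eps\to0$, and this too is tight.
\end{abstract}

\section{Introduction}

Data is \emph{truncated} if a sample is recorded only when it lies in a \emph{survival set} $\Ss\subseteq\R^d$. Correcting the resulting bias is a classical problem in statistics. Its algorithmic study in high dimensions began with Daskalakis, Gouleakis, Tzamos, and Zampetakis~\cite{DGTZ18}. They estimate a Gaussian in polynomial time given a membership oracle for $\Ss$, and they show that estimation is impossible if $\Ss$ is both unknown and arbitrary.

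Kontonis, Tzamos, and Zampetakis~\cite{KTZ19} proposed to restrict an unknown $\Ss$ through its Gaussian surface area $\Gamma$. They obtained running time $d^{\Gamma^2\poly(1/\eps)}$ for Gaussians with nearly diagonal covariance. The main theorem of Lee, Mehrotra, and Zampetakis~\cite{LMZ24} extends this to all Gaussians and to a class of exponential families. It runs in time $d^{O(\ell)}$, where $\ell$ is the degree needed to approximate $\Ss$ to $L_2$ error $\eps^{C}$. Here $C$ grows polynomially in $1/\alpha$, and $\alpha$ is a lower bound on the mass of $\Ss$. The same authors later weakened the type of approximation~\cite{LMZ26a,LMZ26b}, still at error $\poly(\eps)$. On the other side, the SQ lower bound of~\cite{DKPZ24} has exponent $\Omega(\eps^{-0.15})$ for $\Gamma=O(1)$. These bounds agree only up to polynomial factors in the exponent.

\begin{mdframed}
\textbf{Question 1:} What is the correct exponent of $d$ in the running time? How accurately must polynomials approximate $\Ss$ to give an $\eps$-accurate estimate?
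\end{mdframed}

The hard instances of~\cite{DKPZ24} can be solved with $\poly(d/\eps)$ samples, so they do not tell us how much data the whole class of sets requires.

\begin{mdframed}
\textbf{Question 2:} With unlimited computation, how many samples are needed when only the surface area and the mass of $\Ss$ are known to be bounded?
\end{mdframed}

\paragraph{Summary of Our Results.} We answer both questions up to constant factors in the exponent, the first relative to the SQ model. The two answers are different.

\subsection{Our Contributions}

\subsubsection*{The Computational Exponent for Gaussians}

\begin{inftheorem}[Efficient Estimation; see Theorem~\ref{thm:gauss}]
An arbitrary Gaussian, truncated to an unknown set of mass at least $\alpha$ and surface area at most $\Gamma$, can be estimated to accuracy $\eps$ with $d^{O(k)}$ samples and time, where
\[
k=\frac{\Gamma^2}{\alpha^6\eps^2}+\Gamma^2\poly(1/\alpha).
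\]
\end{inftheorem}

\begin{inftheorem}[SQ Lower Bound; see Theorem~\ref{thm:sq}]
Every SQ algorithm for this problem makes $2^{d^{\Omega(1)}}$ queries or a query of tolerance $d^{-\Omega(\Gamma^2/(\alpha^6\eps^2))}$.
\end{inftheorem}

For constant $\alpha$, which is the setting of~\cite{KTZ19,LMZ24,DKPZ24}, both exponents are $\Theta(\Gamma^2/\eps^2)$. The upper bound is even below the best known degree $O(\Gamma^2\log(1/\eps)/\eps^2)$ for approximating such sets to $L_1$ error $\eps$~\cite{PSW26}.

\subsubsection*{The Statistical Exponent for Gaussians}

\begin{inftheorem}[Sample Complexity; see Theorems~\ref{thm:samples} and~\ref{thm:info}]
Let $n(d)$ be the least number of samples with which any estimator solves the problem. For fixed $\Gamma$, $\alpha$, and small $\eps$, and all large $d$,
\[
\frac{\log n(d)}{\log d}=\Theta\!\left(\frac{\Gamma^2}{\alpha^6\eps^2\log(1/(\alpha\eps))}\right).
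\]
\end{inftheorem}

The lower bound here is unconditional. It shows that no algorithm of any kind improves our running-time exponent by more than a logarithmic factor.

\subsubsection*{Generalizing to Exponential Families}

\begin{inftheorem}[Exponential Families; see Corollary~\ref{cor:exp}]
Under the assumptions of~\cite{LMZ24}, accuracy $\eps$ is achievable in time $d^{O(\ell+\log(1/\eps))}$. Here $\ell$ is the degree needed to approximate $\Ss$ to $L_2$ error $c\sqrt\eps$, or to $L_1$ error $c\eps$ by polynomials bounded below.
\end{inftheorem}

\begin{table}[ht]
\centering\small
\caption{The exponent of $d$ for Gaussians and survival sets of constant mass.}
\medskip
\begin{tabular}{lll}
\toprule
 & Earlier work & This work\\
\midrule
Time, upper bound & $\Gamma^2\poly(1/\eps)$ \cite{LMZ24,LMZ26a} & $O(\Gamma^2/\eps^2)$\\
SQ lower bound & $\Omega(\eps^{-0.15})$ \cite{DKPZ24} & $\Omega(\Gamma^2/\eps^2)$\\
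Samples, upper bound & $\Gamma^2\poly(1/\eps)$ \cite{LMZ24,LMZ26a} & $O(\Gamma^2/(\eps^2\log(1/\eps)))$\\
Samples, lower bound & $\Omega(\Gamma)$ \cite{VW26} & $\Omega(\Gamma^2/(\eps^2\log(1/\eps)))$\\
\bottomrule
\end{tabular}
\end{table}

Two limitations remain. Because of the additive term $\Gamma^2\poly(1/\alpha)$, the running time is tight in $\alpha$ only when $\eps\le\poly(\alpha)$. Also, the sample upper bound comes from a compactness argument, and its dimension-free prefactor is not explicit.

\section{Preliminaries}

\paragraph{Notation.} We write $\gamma$ for the standard Gaussian measure, $\Phi$ and $\varphi$ for its one-dimensional distribution function and density, and $\cI=\varphi\circ\Phi^{-1}$. The function $\cI$ is concave and symmetric about $1/2$, and $\cI(t)=\Theta(t\sqrt{\log(1/t)})$ for $t\le1/2$. The space of polynomials of degree at most $\ell$ is $\Pol_\ell$. The map $\clip$ is the projection of $\R$ onto $[0,1]$. The Huber function is $H(z)=z^2$ for $|z|\le1$ and $H(z)=2|z|-1$ otherwise. The letters $c,C$ denote small and large positive constants that may change between lines. Throughout, $d\ge2$, $\Gamma\ge1$, and $\alpha,\eps\in(0,1/2]$. Running times count real arithmetic operations, and convex programs are solved to negligible error.

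\paragraph{Exponential Families and Truncation.} The distribution $\cE(\theta)$ has density $h(x)e^{\theta^\top t(x)-A(\theta)}$, where $1,t_1,\dots,t_m$ are linearly independent. Their span is denoted $V$. For Gaussians, $V=\Pol_2$. The true distribution is $\nu^\star=\cE(\ts)$, and $a=\nu^\star(\Ss)\ge\alpha$. We observe samples from $\cP$, which is $\nu^\star$ conditioned on $\Ss$. Parameter distances are measured in the norm $\|b\|_\star=\Var_{\nu^\star}(b^\top t)^{1/2}$.

\begin{fact}[{\cite[Theorems 7 and 8]{CW01}}]\label{fact:cw}
For a log-concave $\nu$, a nonzero $u\in\Pol_j$, and $s>0$, we have $\|u\|_{8}\le C^j\|u\|_1$ and $\nu(|u|\le s\|u\|_2)\le Cj\,s^{1/j}$, with norms taken under $\nu$.
\end{fact}

\paragraph{Gaussian Surface Area.} We use the Gaussian perimeter
\[
\Gamma(S)=\inf\Big\{\liminf_j\E_\gamma|\nabla u_j| \;:\; u_j\in W^{1,1}(\gamma),\ u_j\to\1_S\text{ in }L_1(\gamma)\Big\}.
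\]
This is the $L_1$-relaxation of the Minkowski content used in~\cite{KOS08,LMZ24}; see~\cite{ADG17}. It is therefore at most the Minkowski content, so our upper bounds hold under either definition. Our lower bounds do too, since the hard sets satisfy their constraints strictly and may be changed on a set of arbitrarily small mass.

\begin{definition}
A \emph{$(d,\Gamma,\alpha)$-instance} is a Gaussian $\cN(\mu^\star,\Sigma^\star)$ on $\R^d$ with $\Sigma^\star\succ0$, together with a set $\Ss$ of mass at least $\alpha$ such that $\Gamma\big((\Sigma^\star)^{-1/2}(\Ss-\mu^\star)\big)\le\Gamma$. An algorithm has \emph{accuracy $\eps$} if, on every instance, it outputs with probability at least $2/3$ a Gaussian within total variation distance $\eps$ of $\cN(\mu^\star,\Sigma^\star)$.
\end{definition}

All our algorithms are affine equivariant. We therefore analyze them in the coordinates in which $\nu^\star=\gamma$. Relative to a given Gaussian, $T_\rho$ is the Ornstein--Uhlenbeck operator, which multiplies the $j$-th Hermite component by $\rho^j$, and $\Pi_\ell$ is the projection onto $\Pol_\ell$. The noise sensitivity $\NS_\rho(S)$ is the probability that $S$ contains exactly one of two $\rho$-correlated samples.

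\begin{fact}[\cite{Led94,KOS08}]\label{fact:ns}
Under $\gamma$, for $\rho\in(0,1)$, we have $\|T_\rho\1_S-\1_S\|_1=\NS_\rho(S)\le C\,\Gamma(S)\sqrt{1-\rho}$ and $\E|\nabla T_\rho\1_S|\le\Gamma(S)$.
\end{fact}

\begin{fact}[\cite{Bob97}]\label{fact:bobkov}
For locally Lipschitz $G\colon\R^n\to[0,1]$, we have $\cI(\E_\gamma G)\le\E_\gamma\cI(G)+\E_\gamma|\nabla G|$.
\end{fact}

\section{Technical Overview}

\paragraph{Where the exponent comes from.} Degree-$k$ polynomials locate $\Ss$ up to mass $\Gamma/\sqrt k$. On a slab of width $\alpha$, a change of $\eps$ in the variance changes the density by a relative amount $\eps\alpha^2$, and so moves mass $\eps\alpha^3$. Equating the two masses gives $k=\Gamma^2/(\alpha^6\eps^2)$. To reach this value, an algorithm can lose only a constant factor between the polynomial approximation error and the final error.

\paragraph{Outline of the algorithm.} Like~\cite{LMZ24}, we learn the set with the help of samples from a current estimate $\cE(\theta)$, and then fit the parameter. We change both steps and alternate between them. If $\theta$ is at distance $r$ from $\ts$, regression with a smooth loss learns $\Ss$ with error $O(\zeta+r^2)$, where $\zeta$ is the approximation error (Section~\ref{sec:set}). The wrong reference measure thus costs only an additive second-order term. Next, given a set with error $\eta$, we find the parameter with error $O(\eta)$ (Section~\ref{sec:fit}). Matching the sufficient statistics would lose a logarithm, since the mistakes may lie in the tails. We match instead the expectations of all polynomials that are nearly bounded. Iterating $r\mapsto O(\zeta+r^2)$ gives error $O(\zeta)$.

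\paragraph{Outline of the sample bounds.} With $d^{O(k)}$ samples one can search over all functions of boundedly many degree-$k$ polynomials. After conditioning on the right such polynomials, the rest of $\Ss$ is a function of nearly independent Gaussian variables whose gradients have length at least $\sqrt k$. By Gaussian isoperimetry, hiding a fraction $w$ of the mass in this way costs surface area $w\sqrt{k\log(1/w)}$ (Section~\ref{sec:samples}). A thresholded random polynomial attains this cost (Section~\ref{sec:info}).

\paragraph{Outline of the SQ lower bound.} To fool an SQ algorithm it is enough to remove a set of mass $w$ that matches $k$ moments. This can be done with surface area $O(w\sqrt k)$, without the logarithm. We take a periodic tiling of $\R^M$ with surface area $O(\sqrt M)$ per tile, and remove the tiles indexed by a linear code (Section~\ref{sec:sq}).

\section{Related Works}

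\paragraph{Structured Survival Sets.} Polynomial time is possible for halfspaces and boxes~\cite{LMZ24,LSSW26}. It is also possible for sets whose boundary lies in the zero set of a constant-degree polynomial~\cite{VW26}, and for regression with responses truncated to a union of intervals~\cite{KMKC26}. Intersections of halfspaces and low-dimensional convex sets can be learned from positive samples with an exponent logarithmic in $1/\eps$~\cite{DIKM26}. These results use structure beyond surface area.

\paragraph{Polynomial Regression.} Our set-learning step descends from~\cite{KKMS08,KOS08}. The use of a reference distribution for unlabeled samples is from~\cite{LMZ24}, and the use of approximators that are bounded below is from~\cite{LMZ26a}. Higher moments were used to remove a logarithm from robust mean estimation in~\cite{DKS17}.

\paragraph{Lower Bounds.} Cancelling a change of parameter by removing a moment-matching product set is the idea of~\cite{DKPZ24}, within the hidden-subspace framework of~\cite{DKS17,DKPZ21}. The tiling we use is due to Kindler, O'Donnell, Rao, and Wigderson~\cite{KORW08}. The closest unconditional result is that of V\'ari-Kakas and Wiedmer~\cite{VW26}: at constant accuracy, degree-$k$ threshold functions, which have surface area $O(k)$, require $d^{\Omega(k)}$ samples.

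\paragraph{Structure of Gaussian Polynomials.} Decompositions of a polynomial into nearly independent Gaussian pieces are due to De and Servedio~\cite{DS14}; see also~\cite{HMP24}. We prove the form that we need.

\section{Assumptions on the Family and the Survival Set}\label{sec:assumptions}

Our assumptions concern only a neighborhood of $\ts$. In this section and the next, constants depend only on the known number $K\ge1$ below, unless we say otherwise.

\begin{assumption}[Local Regularity]\label{as:reg}
Each $t_i$ is a polynomial of degree at most $K$. For every $\theta$ with $\|\theta-\ts\|_\star\le1/K$, the distribution $\cE(\theta)$ is well defined, is log-concave, can be sampled in polynomial time, and satisfies $K^{-1}\Cov_{\nu^\star}(t)\preceq\Cov_{\cE(\theta)}(t)\preceq K\Cov_{\nu^\star}(t)$.
\end{assumption}

\begin{assumption}[Approximability at Degree $\ell$ and Error $\zeta$]\label{as:approx}
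For every $\theta$ with $r=\|\theta-\ts\|_\star\le1/K$, there is a $g\in\Pol_\ell$ with $g\ge-K$ and $\E_{\cE(\theta)}H(g-\1_{\Ss})\le\zeta+Kr^2$.
\end{assumption}

\begin{remark}\label{rem:approx}
Since $H(z)\le2|z|$, Assumption~\ref{as:approx} follows from $L_1$ approximation with error $\zeta/2$ by polynomials bounded below by $-K$. It also follows from $L_2$ approximation with error $\sqrt\zeta/3$ at degree $\ell/2$. Indeed, $f^2\ge0$ and $H(f^2-\1_S)\le9(f-\1_S)^2$ pointwise.
\end{remark}

The following standard estimates are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:local}
Suppose Assumption~\ref{as:reg} holds and $r=\|\theta-\ts\|_\star\le c$. Let $\nu=\cE(\theta)$, write $e^q=\mathrm d\nu^\star/\mathrm d\nu$, and take norms under $\nu$. Then $\|u\|_j\le Cj\|u\|_2$ for all $u\in V$ and $j\ge2$, and
\[
\|q\|_2+\|e^q-1\|_2+\tv(\nu,\nu^\star)\le Cr,\qquad |\E_\nu q|+\|e^q-1-q\|_2\le Cr^2 .
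\]
Conversely, any $\theta$ with $\tv(\cE(\theta),\nu^\star)\le c$ satisfies $\|\theta-\ts\|_\star\le C\,\tv(\cE(\theta),\nu^\star)^{1/2}$.
\end{lemma}

\section{Computationally Efficient Algorithm for Exponential Families}

The conditioning of the problem is measured by the following notion.

\begin{definition}[Witnesses]
A distribution $\nu$ has \emph{$\kappa$-witnesses of degree $L$ and slack $\tau$} if the following holds. For every $u\in V$ with $\|u\|_2=1$ and every set $A$ with $\nu(A)\ge\alpha/2$, there is a $g\in\Pol_L$ with
\[
\|(|g|-1)_+\|_2\le\tau\qquad\text{and}\qquad\E_\nu[\1_A\,ug]\ge\kappa .
\]
\end{definition}

We always take $L\ge K$, so that $V\subseteq\Pol_L$.

\begin{theorem}[Amplifying the Accuracy]\label{thm:amp}
Suppose Assumptions~\ref{as:reg} and~\ref{as:approx} hold. Let $\kappa\le\alpha^2$, and suppose that every $\cE(\theta)$ with $\|\theta-\ts\|_\star\le c$ has $\kappa$-witnesses of degree $L$ and slack $(c\eps)^2$. If $\zeta\le c\kappa\eps$, there is an algorithm that, given $\theta_0$ with $\|\theta_0-\ts\|_\star\le c\kappa$, uses $\poly(d^{\ell+L}/(\alpha\eps))$ samples and time and outputs with probability $0.9$ a parameter $\theta$ with $\tv(\cE(\theta),\nu^\star)\le\eps$.
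\end{theorem}

We recall the result that this improves. Theorem~6.1 of~\cite{LMZ24} concerns a log-concave family with polynomial sufficient statistics and a sampler. It assumes a convex set $\Theta$ that contains a ball of constant radius around $\ts$ and on which $\lambda I\preceq\Cov(t)\preceq\Lambda I$. It also assumes oracles for moment matching and projection, and a $\chi^2$-bridge condition. We call these the \emph{LMZ assumptions}, and take $\Theta$ to be full dimensional, as one may after reparametrizing. The theorem gives accuracy $\eps$ in time $\poly((d+m)^\ell/\eps)$ if, under each member of the family, $\1_{\Ss}$ has a degree-$\ell$ approximation with $L_2$ error $\eps^C$. Corollary~5.1 of~\cite{LMZ26a} gives the same conclusion from $L_1$ error $\eps^C$ by polynomials bounded below by a constant.

\begin{corollary}\label{cor:exp}
Suppose the LMZ assumptions hold. Suppose that, under each member of the family, $\1_{\Ss}$ has a degree-$\ell$ approximation with $L_2$ error $c\sqrt\eps$. Alternatively, suppose that it has one with $L_1$ error $c\eps$ that is bounded below by a constant. Then accuracy $\eps$ is achievable with $d^{O(\ell+\log(1/\eps))}$ samples and time. The constants depend on $\alpha$ and on the constants in the assumptions, but not on $d$, $\ell$, or $\eps$.
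\end{corollary}

\begin{proof}
The LMZ assumptions imply Assumption~\ref{as:reg}, and Remark~\ref{rem:approx} gives Assumption~\ref{as:approx}. Run the relevant cited algorithm at a small \emph{constant} accuracy. By Lemma~\ref{lem:local}, its output can serve as $\theta_0$.

It remains to find witnesses. By Fact~\ref{fact:cw}, $\E_\nu[\1_Au^2]\ge\sigma$ for some $\sigma=\sigma(\alpha,K)>0$. For a small $s=s(\alpha,K)>0$,
\[
\E_\nu[\1_A\,u\sin(su)]\ge s\sigma-s^3\|u\|_4^4/6\ge s\sigma/2 .
\]
Let $g$ be the Taylor polynomial of $\sin(su)$ of order $J-1$ in $u$. By Lemma~\ref{lem:local}, $\|g-\sin(su)\|_2\le(2CJs)^J/J!\le2^{-J}$. Take $J=O(\log(1/\eps))$ and $\kappa=\min\{s\sigma/4,\alpha^2\}$, and apply Theorem~\ref{thm:amp}.
\end{proof}

The algorithm of Theorem~\ref{thm:amp} repeats the following round, each step with fresh samples.

\begin{mdframed}
\textbf{One round,} given a parameter $\theta$ and $\nu=\cE(\theta)$.
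\begin{enumerate}
\item Learn a set by Lemma~\ref{lem:set} with weight $\beta=1$, and reset $\beta$ to the empirical $\nu$-mass of this set.
\item Learn a set $S$ by Lemma~\ref{lem:set} with the new weight $\beta$.
\item Update $\theta$ by Lemma~\ref{lem:fit}, using $S$.
\end{enumerate}
\end{mdframed}

In Sections~\ref{sec:set} and~\ref{sec:fit}, $r$, $\nu$, and $q$ are as in Lemma~\ref{lem:local}, and norms are under $\nu$.

\subsection{Learning \texorpdfstring{$\Ss$}{S*} With a Second-Order Penalty for Covariate Shift}\label{sec:set}

For $\beta\in(0,1]$, define the convex loss
\[
\cL_\beta(g)=\E_\nu H(g)+\beta\,\E_{\cP}(1-g)_+^2 .
\]
Let $\wh g$ be the result of minimizing the empirical version of $\cL_\beta$ over $\Pol_\ell$ and then applying $\clip$.

\begin{lemma}\label{lem:regress}
Let $\nu$ be any log-concave distribution. Let $g_0\in\Pol_\ell$ satisfy $g_0\ge-K$ and $\|g_0\|_1\le3$. With $\poly(d^\ell/(\xi\delta))$ samples, $\cL_\beta(\wh g)\le\cL_\beta(g_0)+\xi$ with probability $1-\delta$.
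\end{lemma}

\begin{proof}
Clipping does not increase either term of the loss. Clipped polynomials have pseudo-dimension at most $(d+1)^\ell$ and bounded loss, so their empirical losses are uniformly within $\xi/2$ of the true ones. The loss of $g_0$ has variance at most $C^{\ell}$ by Fact~\ref{fact:cw}. By Chebyshev's inequality, its empirical value is also within $\xi/2$ of the true one.
\end{proof}

\begin{lemma}[Learning the Set]\label{lem:set}
Suppose $s=\beta/a\ge1/4$ and $\zeta+Kr^2\le\eta\le1$. With $\poly(d^\ell/(\eta\delta))$ samples, the set $S=\{\wh g\ge1/10\}$ satisfies $\nu(S\triangle\Ss)\le Cs\eta$ with probability $1-\delta$.
\end{lemma}

\begin{proof}
We have $\cL_\beta(g)=\E_\nu[H(g)+s\1_{\Ss}e^q(1-g)_+^2]$. If $e^q$ is replaced by $1$, the pointwise minimizer is $G=g_\star\1_{\Ss}$, where $g_\star=s/(1+s)\ge1/5$. For $g$ with values in $[0,1]$, expanding the squares gives
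\begin{align}
\cL_\beta(g)-\cL_\beta(G)&\ge\|g-G\|_2^2+s\|\1_{\Ss}(g-G)\|_2^2-2s\|e^q-1\|_2\|\1_{\Ss}(g-G)\|_2\notag\\
&\ge\|g-G\|_2^2-Csr^2 .\label{eq:lower}
\end{align}
Now let $g_0$ be $g_\star$ times the polynomial in Assumption~\ref{as:approx}. Then $\E_\nu H(g_0-G)\le\eta$, $g_0\ge-K$, and $\|g_0\|_1\le3$. On $[-K,\infty)$, the function $z\mapsto H(z)+s(1-z)_+^2$ has a derivative that is bounded by $Cs$, is $Cs$-Lipschitz, and vanishes at $g_\star$. So it exceeds its minimum by at most $CsH(z-g_\star)$. On the same range, $\big((1-z)_+^2-(1-g_\star)^2\big)^2\le CH(z-g_\star)$. By Cauchy--Schwarz,
\[
\cL_\beta(g_0)-\cL_\beta(G)\le Cs\eta+Cs\|e^q-1\|_2\sqrt\eta\le Cs\eta .
\]
Lemma~\ref{lem:regress} with $\xi=\eta$ and \eqref{eq:lower} give $\|\wh g-G\|_2^2\le Cs\eta$. Finally, $|\wh g-G|\ge1/10$ on $S\triangle\Ss$.
\end{proof}

\subsection{Finding \texorpdfstring{$\ts$}{the Parameter} by Matching Nearly Bounded Polynomials}\label{sec:fit}

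\begin{lemma}[Fitting the Parameter]\label{lem:fit}
Suppose $\nu$ has $\kappa$-witnesses of degree $L$ and slack $\eta$, where $\kappa\le\alpha^2$ and $r^2\le\eta\le c\kappa$. Given membership access to a set $S$ with $\nu(S\triangle\Ss)\le\eta$, we can find $\theta'$ with $\|\theta'-\ts\|_\star\le C\eta/\kappa$, with probability $1-\delta$, using $\poly(d^L/(\alpha\eta\delta))$ samples and time.
\end{lemma}

\begin{proof}
For $v\in V$ and $g\in\Pol_L$, define
\[
D(v,g)=\E_{\cP}[\1_Sg]-\E_\nu[\1_Svg],\qquad\cT_\tau=\{g\in\Pol_L:\|(|g|-1)_+\|_2\le\tau\}.
\]
Let $\wh D$ and $\wh\cT$ be the empirical versions of $D$ and $\cT_{2\eta}$. We solve the convex program
\[
\wh v\in\arg\min_{v\in V}\ \max_{g\in\wh\cT}\ \wh D(v,g).
\]
Let $w$ be the empirical $\nu$-mean of $\wh v$. We output $\theta'=\theta+b$, where $b$ is the coefficient vector of $t$ in $\wh v/w$.

Appendix~\ref{app} checks that, with probability $1-\delta$, the following hold for all $v$ and $g$:
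\begin{equation}\label{eq:sampling}
\cT_\eta\subseteq\wh\cT\subseteq\cT_{3\eta},\qquad|\wh D(v,g)-D(v,g)|\le\eta(1+\|v\|_2)\|g\|_2,\qquad|\wh\E_\nu v-\E_\nu v|\le\eta\|v\|_2 .
\end{equation}
Put $v^\star=(1+q)/a\in V$. Then $D(v^\star,g)=\E_\nu[fg]/a$, where
\[
f=\1_{S\cap\Ss}(e^q-1-q)-\1_{S\setminus\Ss}(1+q).
\]
By Lemma~\ref{lem:local}, $\|f\|_1\le Cr^2+\eta+Cr\sqrt\eta\le C\eta$ and $\|f\|_2\le C$. Every $g\in\cT_{3\eta}$ has $\|g\|_2\le2$ and
\[
|D(v^\star,g)|\le(\|f\|_1+3\eta\|f\|_2)/a\le C\eta/a .
\]
Hence the value of the program is at most $C\eta/a$.

Let $\Delta=v^\star-\wh v$, which we may assume is nonzero. We have $\nu(S)\ge a-Cr-\eta\ge\alpha/2$. So there is a witness $g\in\cT_\eta$ for $\Delta/\|\Delta\|_2$ and $S$, and
\[
\wh D(\wh v,g)\ge D(v^\star,g)+\E_\nu[\1_S\Delta g]-2\eta(1+\|\wh v\|_2)\ge(\kappa-2\eta)\|\Delta\|_2-C\eta/a .
\]
It follows that $\|a\wh v-1-q\|_2\le C\eta/\kappa$. Since $|\E_\nu q|\le C\eta$, we get $|aw-1|\le C\eta/\kappa$, and so $\|\wh v/w-1-q\|_2\le C\eta/\kappa$. The function $(\theta'-\ts)^\top t$ differs from $\wh v/w-q$ by a constant. Its variances under $\nu$ and $\nu^\star$ agree up to a factor $K$.
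\end{proof}

\subsection{Proof of Theorem~\ref{thm:amp}}

Suppose that a round starts with $r\le R$, where $R\le c\kappa$ and $\zeta\le c\kappa R$. Put $\eta=\zeta+KR^2$, so that $\eta\le c\kappa\le c\alpha^2$. In Step~1 we have $s\le1/\alpha$, so the learned set has error at most $C\eta/\alpha\le\alpha/10$. Also $|\nu(\Ss)-a|\le Cr\le\alpha/10$. Thus the new $\beta$ lies in $[a/2,2a]$. Step~2 now has $s\le2$ and gives error at most $C\eta$. Step~3 gives
\[
\|\theta'-\ts\|_\star\le C(\zeta+R^2)/\kappa\le R/2 .
\]
Start from $R=c\kappa$ and halve $R$ until $R\le\eps/C$, at which point Lemma~\ref{lem:local} gives the claim. Every executed round has $R>\eps/C$. Therefore the hypothesis on $\zeta$ implies $\zeta\le c\kappa R$, and $\eta\ge(c\eps)^2$, so the given witnesses suffice. There are $O(\log(1/\eps))$ rounds, and we take $\delta=c/\log(1/\eps)$ in each step.\qed

\section{Computationally Efficient Algorithm for Gaussians}

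From now on all constants are absolute. This section does not rely on the algorithms of~\cite{LMZ24,LMZ26a}.

\begin{theorem}\label{thm:gauss}
There is an algorithm with accuracy $\eps$ on $(d,\Gamma,\alpha)$-instances that uses $d^{O(k)}$ samples and time, where $k=\Gamma^2\alpha^{-6}\eps^{-2}+\Gamma^2\alpha^{-C}$.
\end{theorem}

Let $\nu^\star=\gamma$, and write $(\theta-\ts)^\top t=b^\top x+x^\top Bx$ with $B$ symmetric. Then $r^2=\|\theta-\ts\|_\star^2=|b|^2+2\|B\|_F^2$. For $r\le c$, we have $\cE(\theta)=\cN(\mu,\Sigma)$ with $|\mu|+\|\Sigma-I\|_F\le Cr$. Hence Assumption~\ref{as:reg} holds with an absolute constant $K$. The other hypotheses of Theorem~\ref{thm:amp} come from three lemmas.

\begin{lemma}\label{lem:gapprox}
For every $\ell\ge2$, Assumption~\ref{as:approx} holds at degree $2\ell$ with $\zeta=C\Gamma/\sqrt\ell$.
\end{lemma}

\begin{lemma}\label{lem:gwit}
Let $\kappa=c\alpha^3$. For $\tau\in(0,1/2)$, every Gaussian has $\kappa$-witnesses of slack $\tau$ and degree $O(\alpha^{-12}\log(1/(\alpha\tau)))$.
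\end{lemma}

\begin{lemma}[Warm Start]\label{lem:warm}
With $d^{\Gamma^2\alpha^{-C}}$ samples and time, we can find with probability $0.9$ a parameter $\theta_0$ with $\|\theta_0-\ts\|_\star\le c\alpha^3$, for any fixed $c>0$.
\end{lemma}

Theorem~\ref{thm:gauss} follows by taking $\ell=\lceil C\Gamma^2\alpha^{-6}\eps^{-2}\rceil$, since $\alpha^{-12}\log(1/(\alpha\eps))=O(k)$.

\subsection{Approximability and Witnesses}

\begin{proof}[Proof of Lemma~\ref{lem:gapprox}]
Let $\rho=1-1/\ell$, and let $(x,y)$ be $\rho$-correlated under $\nu=\cN(\mu,\Sigma)$. The variables
\[
\frac{x+y}{\sqrt{2(1+\rho)}}\sim\cN\Big(\mu\sqrt{2/(1+\rho)},\Sigma\Big)\qquad\text{and}\qquad\frac{x-y}{\sqrt{2(1-\rho)}}\sim\cN(0,\Sigma)
\]
are independent. So the laws $Q$ and $Q^\star$ of the pair under $\nu$ and under $\gamma$ satisfy $\|\sqrt Q-\sqrt{Q^\star}\|_2^2\le\KL(Q\|Q^\star)\le Cr^2$, uniformly in $\rho$. Every event $E$ therefore has $Q(E)\le2Q^\star(E)+Cr^2$. By Fact~\ref{fact:ns}, $\NS_\rho(\Ss)\le C\Gamma/\sqrt\ell+Cr^2$ under $\nu$. The Hermite expansion under $\nu$ gives
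\[
(1-\rho^\ell)\|\1_{\Ss}-\Pi_\ell\1_{\Ss}\|_2^2\le\langle\1_{\Ss},(1-T_\rho)\1_{\Ss}\rangle=\NS_\rho(\Ss)/2 .
\]
Take $g=(\Pi_\ell\1_{\Ss})^2$ and use Remark~\ref{rem:approx}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gwit}]
We may assume that the Gaussian is $\gamma$. By Fact~\ref{fact:cw}, $|u|\ge c'\alpha^2$ on at least half of $A$, so $\E[\1_A|u|]\ge4\kappa$. Let $F$ be the projection of $u/\kappa$ onto $[-1,1]$. Then $uF\ge|u|-\kappa$, and so $\E[\1_AuF]\ge3\kappa$. Also $\E|\nabla F|^2\le2/\kappa^2$. For $\rho=1-\kappa^4/2$, the inequality $(1-\rho^j)^2\le j(1-\rho)$ gives $\|F-T_\rho F\|_2\le\kappa$. Take $g=\Pi_LT_\rho F$ with $\rho^L\le\min\{\tau,\kappa\}$. This polynomial is within $\min\{\tau,\kappa\}$ of the function $T_\rho F$, which is bounded by $1$. It is within $2\kappa$ of $F$.
\end{proof}

\subsection{Pre-processing: Proof of Lemma~\ref{lem:warm}}

The plan is to estimate the density ratio between $\cP$ and a crude Gaussian on a region where this ratio is moderate. On $\Ss$, its logarithm is a quadratic that determines $\ts$.

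\paragraph{Step 1: A crude Gaussian.} Let $\nu=\cN(\mu_0,\Sigma_0)$ have the empirical mean and covariance of $\poly(d/\alpha)$ samples. With probability $0.99$,
\begin{equation}\label{eq:crude}
|\mu_0|+\|\Sigma_0-I\|_F+\|\Sigma_0^{-1}\|_2\le\alpha^{-C}\qquad\text{and}\qquad\KL(\cP\|\nu)\le\log(1/\alpha)+1 .
\end{equation}
To see this, consider first the Gaussian $\nu_{\cP}$ with the exact mean and covariance of $\cP$. Cauchy--Schwarz gives $|\E_{\cP}u|\le\alpha^{-1/2}\|u\|_{L_2(\gamma)}$ for every quadratic $u$, which bounds the first two norms. Every one-dimensional marginal of $\cP$ has density at most $1/\alpha$, which bounds the third. For each Gaussian $\nu'$, we have $\KL(\cP\|\nu')=\KL(\cP\|\nu_{\cP})+\KL(\nu_{\cP}\|\nu')$. Taking $\nu'=\gamma$ shows that $\KL(\cP\|\nu_{\cP})\le\log(1/\alpha)$. Chebyshev's inequality and the same identity transfer these bounds to $\nu$.

Let $\psi=\mathrm d\cP/\mathrm d\nu=\1_{\Ss}e^{u^\star}$, where $u^\star=\log(\mathrm d\gamma/\mathrm d\nu)-\log a$ is quadratic. From~\eqref{eq:crude} and $\E_{\cP}(\log\psi)_-\le1$,
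\begin{equation}\label{eq:tail}
\|u^\star\|_{L_4(\cP)}\le\alpha^{-C}\qquad\text{and}\qquad\cP(\psi>M)\le\frac{\log(1/\alpha)+2}{\log M}\quad(M>1).
\end{equation}

\paragraph{Step 2: The ratio is noise stable.} We claim that if $(x,y)$ is $\rho$-correlated under $\nu$ and $s=1-\rho^2\le\alpha^C$, then
\begin{equation}\label{eq:stable}
\E|\psi(x)-\psi(y)|\le\alpha^{-C}\Gamma\sqrt s .
\end{equation}
For independent $x,z\sim\gamma$, let $Q$ and $\wt Q$ be the laws of
\[
\big(x,\ \mu_0+\rho(x-\mu_0)+\sqrt s\,\Sigma_0^{1/2}z\big)\qquad\text{and}\qquad\big(x,\ (I-s\Sigma_0)^{1/2}x+\sqrt s\,\Sigma_0^{1/2}z\big).
\]
Given $x$, the second components are Gaussians with the same covariance $s\Sigma_0$. Since $|\rho-\sqrt{1-s\lambda}|\le2s|\lambda-1|$ for each eigenvalue $\lambda$ of $\Sigma_0$, their means are at expected distance at most $s|\mu_0|+2s\|\Sigma_0-I\|_F$. Hence $\|Q-\wt Q\|_1\le\alpha^{-C}\sqrt s$.

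Let $Q'$ be $Q$ with its two components swapped. The law $\wt Q$ is symmetric, so $\|Q-Q'\|_1\le2\|Q-\wt Q\|_1$. Relative to the $\rho$-correlated pair under $\nu$, the densities of $Q$ and $Q'$ are $ae^{u^\star(x)}$ and $ae^{u^\star(y)}$. Therefore
\[
a\,\E|\psi(x)-\psi(y)|=\|\1_{\Ss}(x)Q-\1_{\Ss}(y)Q'\|_1\le3\|Q-\wt Q\|_1+\wt Q\big(\1_{\Ss}(x)\ne\1_{\Ss}(y)\big).
\]
In the eigenbasis of $\Sigma_0$, the law $\wt Q$ is a product of standard correlated pairs, each with correlation at least $(1-s\|\Sigma_0\|_2)^{1/2}$. By the Hermite expansion, the last probability only grows if all correlations are lowered to this value. Fact~\ref{fact:ns} now gives~\eqref{eq:stable}.

\paragraph{Step 3: Learning the ratio.} Fix $\xi=\alpha^{C'}$, with $C'$ chosen at the end. Let $F=\psi/(1+\psi)$. For $g$ with values in $[0,1]$,
\[
\cL_1(g)-\cL_1(F)=\E_\nu[(1+\psi)(g-F)^2].
\]
Let $f=T_\rho\sqrt F$ and $g_0=(\Pi_\ell f)^2$, with both operators taken relative to $\nu$. By Jensen's inequality, $(f^2-F)^2(x)\le4\E_y|F(x)-F(y)|$. Also $(1+\psi(x))|F(x)-F(y)|\le|\psi(x)-\psi(y)|$. So~\eqref{eq:stable} gives $\cL_1(f^2)-\cL_1(F)\le\alpha^{-C}\Gamma\sqrt{1-\rho}$.

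Next, $g_0\ge0$ and $\|g_0-f^2\|_{L_1(\nu)}\le2\rho^\ell$. Splitting according to whether $\psi>M$ gives
\[
\cL_1(g_0)-\cL_1(f^2)\le8M\rho^\ell+\cP(\psi>M).
\]
Choose $\log M=(\log(1/\alpha)+2)/\xi$, $1-\rho=(\alpha^C\xi/\Gamma)^2$, and $\ell=\lceil\log(M/\xi)/(1-\rho)\rceil=\Gamma^2\poly(1/\alpha)$. Then Lemma~\ref{lem:regress}, at degree $2\ell$, returns $\wh g$ with $\E_{\cP}(\wh g-F)^2\le C\xi$.

\paragraph{Step 4: Reading off the parameter.} Let $M_0=e^8\alpha^{-4}$ and $w=1/(8M_0)$. We have $\cP(\psi>M_0)\le1/4$ by~\eqref{eq:tail}, and $\cP(\psi<1/4)\le1/4$. So $F\in[4w,1-4w]$ with probability at least $1/2$ under $\cP$. Moreover, $\cP(|\wh g-F|>w)\le C\xi/w^2$. Hence $A=\{2w\le\wh g\le1-2w\}$ has $\cP(A)\ge1/3$.

On $\Ss$ we have $\logit F=u^\star$, and $\logit$ is $(2/w)$-Lipschitz on $[w,1-w]$. Use this where $|\wh g-F|\le w$. On the rest of $A$, use Cauchy--Schwarz and~\eqref{eq:tail}. This gives
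\[
\E_{\cP}[\1_A(\logit\wh g-u^\star)^2]\le\alpha^{-C}\sqrt\xi .
\]
Let $\wh u\in\Pol_2$ be the least-squares fit to $\logit\wh g$ on those of $\poly(d/\alpha)$ fresh samples that lie in $A$. Since $\gamma(A\cap\Ss)\ge\alpha/3$, Fact~\ref{fact:cw} gives $\E_{\cP}[\1_Au^2]\ge\alpha^C\|u\|_{L_2(\gamma)}^2$ for all $u\in\Pol_2$. By Chebyshev's inequality for the entries of the Gram matrix, the same holds empirically up to a factor $2$. By Markov's inequality, the empirical squared residual of $u^\star$ is at most $100$ times its mean. So $\|\wh u-u^\star\|_{L_2(\gamma)}\le\alpha^{-C}\xi^{1/4}$ with probability $0.98$.

Let $\theta_0$ be the parameter of $\nu$ plus the coefficient vector of $t$ in $\wh u$. Then $\|\theta_0-\ts\|_\star\le\alpha^{-C}\xi^{1/4}$, where $C$ does not depend on $C'$. Taking $C'$ large completes the proof.\qed

\section{Sample Efficient Algorithm}\label{sec:samples}

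\begin{theorem}\label{thm:samples}
There is an estimator with accuracy $\eps$ on $(d,\Gamma,\alpha)$-instances that uses $C(\Gamma,\alpha,\eps)\,d^{k}$ samples, where $k=O\big(\Gamma^2/(\alpha^6\eps^2\log(1/(\alpha\eps)))\big)$.
\end{theorem}

Let $\mathcal A_{k,M}$ be the class of Boolean combinations of at most $M$ polynomial threshold functions of degree at most $k$. This class is affine invariant and has VC dimension $O_M(d^k)$. The key step is an approximation with almost one-sided error.

\begin{lemma}\label{lem:structure}
Let $t\in(0,1/2)$, $b\in(0,1)$, and let $k>\Gamma^2/(b\,\cI(t))^2$ be an integer. There is an $M=M(\Gamma,t,b,k)$, independent of $d$, with the following property. For every $S\subseteq\R^d$ with $\Gamma(S)\le\Gamma$, some $A\in\mathcal A_{k,M}$ satisfies $\gamma(S\setminus A)\le b$ and $\gamma(A\setminus S)\le tb$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
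Apply Lemma~\ref{lem:structure} to $\Ss$ with $b=\alpha/4$ and $t=c\alpha^2\eps$, and call the resulting set $A^\star$. We may take $k\ge2$ of the stated order. Draw enough samples that $|\wh\cP(B)-\cP(B)|\le t/4$ for all $B\in\mathcal A_{k,2M+1}$, where $\wh\cP$ is the empirical measure. This needs $O_M(d^k/t^2)$ samples.

Consider triples $(\nu,s,A)$, where $\nu$ is a Gaussian, $s>0$, and $A\in\mathcal A_{k,M}$. Call a triple \emph{consistent} if $\wh\cP(A)\ge2/3$ and $|\wh\cP(B)-s\nu(B)|\le t/2$ for all $B\in\mathcal A_{k,2M+1}$ with $B\subseteq A$. We output the Gaussian of any consistent triple. The triple $(\gamma,1/a,A^\star)$ is consistent, because $\cP(A^\star)\ge3/4$ and $\gamma(A^\star\setminus\Ss)/a\le t/4$.

Let $(\nu,s,A)$ be consistent. Put $W=A\cap A^\star$ and $e^u=as\,\mathrm d\nu/\mathrm d\gamma$, so that $u$ is quadratic. Then $\cP(W)\ge1/3$, and so $\gamma(W)\ge a/3$. Testing both triples on $W\cap\{u>0\}$ and $W\cap\{u\le0\}$ gives $\E_\gamma[\1_W|e^u-1|]\le2at$. By Markov's inequality, $|u|\le24t$ on a set of mass at least $a/6$. Fact~\ref{fact:cw} gives $\|u\|_2\le Ct/\alpha^2$. Lemma~\ref{lem:local} then gives $\tv(\nu,\gamma)\le\eps$.
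\end{proof}

To prove Lemma~\ref{lem:structure}, we work with sequences indexed by $n$, whose $n$-th term is a function on $(\R^{d_n},\gamma)$. A sequence is \emph{bounded} if its $L_2$ norms are. Limits are taken along a fixed free ultrafilter. The $j$-th \emph{chaos} is the span of the Hermite polynomials of degree exactly $j$.

\begin{lemma}[{cf.~\cite{DS14,HMP24}}]\label{lem:chaos}
Let $(P_n)$ be a bounded sequence of polynomials of degree at most $J$, and let $\tau>0$. There are a polynomial $F$ on $\R^N$, integers $j_1,\dots,j_N\ge1$, and bounded sequences $p_n=(p_{1,n},\dots,p_{N,n})$, with $p_{i,n}$ in the $j_i$-th chaos, such that:
\begin{enumerate}
\item $F(p_n)$ has degree at most $J$, and $\lim\|P_n-F(p_n)\|_2\le\tau$;
\item $\nabla p_{i,n}\cdot\nabla p_{i',n}\to j_i\delta_{ii'}$ in $L_2$, and $p_n\to\cN(0,I_N)$ in law.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H_j$ be the Hilbert space of bounded sequences in the $j$-th chaos, modulo null sequences, with inner product $\lim\E[p_np_n']$. By hypercontractivity, multiplication of polynomials of bounded degree is continuous in $L_2$, uniformly in the dimension. Call $p\in\mathcal H_j$ \emph{primitive} if $\lim\E[p_nf_ng_n]=0$ for all $f\in\mathcal H_i$ and $g\in\mathcal H_{j-i}$ with $0<i<j$.

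We show by induction on $J$ that $(P_n)$ is approximated arbitrarily well by polynomials in primitive elements whose weighted degree is at most $J$. Here an element of $\mathcal H_j$ has weight $j$. The case $J=0$ is trivial. By orthogonal decomposition in $\mathcal H_J$, the top component of $(P_n)$ is a primitive element plus a limit of finite sums of top components of products $fg$, with $f\in\mathcal H_i$, $g\in\mathcal H_{J-i}$, and $0<i<J$. Such a top component is $fg$ minus a polynomial of degree less than $J$. Apply the induction hypothesis to $f$, to $g$, and to the parts of lower degree. Finally, make the finitely many primitive elements orthonormal within each $\mathcal H_j$. This proves the first item.

For the second, let $p,p'$ be primitive of orders $j\ge j'$, and identify $p_n,p_n'$ with symmetric tensors. For $0<i<j$, view $p_n$ as a matrix with $i$ row indices and $j-i$ column indices. Up to a constant, its operator norm is the supremum of $\E[p_nfg]$ over unit $f,g$ in chaoses $i$ and $j-i$. This tends to $0$ by primitivity. Hence every contraction of $p_n$ with $p_n'$ over $i$ indices, $0<i<j$, tends to $0$.

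By the product formula~\cite[Theorem 2.7.10]{NP12}, $\nabla p_n\cdot\nabla p_n'$ is a fixed linear combination of the chaos elements given by the contractions over $i=1,\dots,j'$ indices. Only the constant term $i=j=j'$ can survive, and it equals $j\,\E[p_np_n']$. Joint convergence in law now follows from the fourth moment theorem and its multivariate form~\cite[Theorems 5.2.7 and 6.2.3]{NP12}. They state that chaos elements with converging covariances and vanishing nontrivial self-contractions are asymptotically jointly Gaussian.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Suppose not. Then there are sets $S_n\subseteq\R^{d_n}$ with $\Gamma(S_n)\le\Gamma$ for which no set in $\mathcal A_{k,n}$ works. Fix a small $\tau>0$. By Fact~\ref{fact:ns}, we can choose $\rho$ close to $1$ and then $J$ large, both independent of $n$, so that $P_n=\Pi_JT_\rho\1_{S_n}$ satisfies
\[
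\|P_n-\1_{S_n}\|_1\le\tau\qquad\text{and}\qquad\E|\nabla P_n|\le\Gamma+\tau .
\]
Apply Lemma~\ref{lem:chaos} with error $\tau/\sqrt J$. Since $\|\nabla f\|_2\le\sqrt J\|f\|_2$ on $\Pol_J$, in the limit $F(p_n)$ satisfies the same two bounds with $2\tau$ in place of $\tau$.

Let $z\sim\cN(0,I_N)$. By the chain rule, the second item of Lemma~\ref{lem:chaos}, and uniform integrability,
\[
\E\Big(\sum_ij_i\,(\partial_iF(z))^2\Big)^{1/2}=\lim\E|\nabla(F\circ p_n)|\le\Gamma+2\tau .
\]
Write $z=(z',z'')$, where $z'$ collects the coordinates with $j_i\le k$. Let $G=\clip F$ and $m(z')=\E_{z''}G$. Then $\E|\nabla_{z''}G|\le(\Gamma+2\tau)/\sqrt k$. Also $\E\min\{G,1-G\}\le2\tau$, so $\E\,\cI(G)\le\cI(2\tau)$ by concavity. Applying Fact~\ref{fact:bobkov} in the variables $z''$ gives
\[
\E\,\cI(m)\le\cI(2\tau)+(\Gamma+2\tau)/\sqrt k .
\]
Let $B=\{z':m(z')\ge1-t\}$. By concavity and symmetry of $\cI$, we have $1-m\le t\,\cI(m)/\cI(t)$ on $B$, and $m\le\cI(m)/\cI(t)$ off $B$. Choose a finite union of boxes $B'$ with $\gamma(B\triangle B')\le\tau$. Let $A_n$ be the set where $(p_{i,n})_{j_i\le k}\in B'$. Convergence in law and $\lim\|G(p_n)-\1_{S_n}\|_1\le2\tau$ give
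\[
\lim\gamma(A_n\setminus S_n)\le\frac{t\,\E\,\cI(m)}{\cI(t)}+3\tau,\qquad\lim\gamma(S_n\setminus A_n)\le\frac{\E\,\cI(m)}{\cI(t)}+3\tau .
\]
Since $\Gamma/\sqrt k<b\,\cI(t)$, for small $\tau$ these are strictly less than $tb$ and $b$. But $A_n\in\mathcal A_{k,M}$ for an $M$ that does not depend on $n$. This is a contradiction.
\end{proof}

\section{Lower Bounds}

An SQ algorithm accesses $\cP$ by submitting functions $h\colon\R^d\to[-1,1]$. For each one it receives $\E_{\cP}h$ up to an adversarial error bounded by the \emph{tolerance}.

\begin{theorem}[SQ Lower Bound]\label{thm:sq}
There are constants $c,C,\eps_0>0$ such that the following holds. Let $\eps\le\eps_0$, $k=\lfloor c\Gamma^2/(\alpha^6\eps^2)\rfloor$, and $d\ge(Ck)^8$. Every SQ algorithm with accuracy $\eps$ on $(d,\Gamma,\alpha)$-instances makes at least $\exp(cd^{1/4})$ queries or a query of tolerance less than $d^{-k/8}$.
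\end{theorem}

\begin{theorem}[Sample Lower Bound]\label{thm:info}
There are constants $c,\eps_0>0$ such that the following holds. Let $\eps\le\eps_0$, $k=\lfloor c\Gamma^2/(\alpha^6\eps^2\log(1/(\alpha\eps)))\rfloor$, and $d\ge4$. Every estimator with accuracy $\eps$ on $(d,\Gamma,\alpha)$-instances uses at least $c\alpha\,((d-1)/k)^{k/2}$ samples.
\end{theorem}

By Lemma~\ref{lem:gapprox}, Theorem~\ref{thm:sq} also shows that, in the SQ model, the approximation error $\zeta=\Theta(\eps)$ of Theorem~\ref{thm:amp} cannot be replaced by one of larger order.

Both proofs use the same testing problem. Write $x=(z,y)\in\R\times\R^{d-1}$, and let $Z=\{|z|\le2\alpha\}$. Then $1.3\alpha\le\gamma(Z)\le2\alpha$ and $\Gamma(Z)<0.8$. Let $\nu_0$ be the Gaussian proportional to $e^{-\lambda z^2}\gamma$, where $\lambda=C\eps$ is chosen so that $\tv(\nu_0,\gamma)>2\eps$. The \emph{null instance} is $(\nu_0,Z)$, and we call its sample distribution $\cP_0$. Put
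\[
w(z)=1-e^{-\lambda z^2},\qquad w_0=4\lambda\alpha^2 .
\]
Then $\cP_0\propto\1_Z(1-w)\gamma$, $0\le w\le w_0$ on $Z$, and $\E_\gamma[\1_Z|w'|]\le w_0$. The \emph{alternatives} are instances $(\gamma,Z\cap E)$, where $E$ omits a fraction $w(z)$ of each slice of $Z$. An algorithm with accuracy $\eps$ distinguishes the null instance from the alternatives.

To bound surface areas, suppose that $0\le u_j\le1$ and $u_j\to\1_E$ in $L_1$ on $Z$. Multiplying $u_j$ by approximations of $\1_Z$ that are supported in $Z$ shows that
\begin{equation}\label{eq:per}
\Gamma(Z\cap E)\le0.8+\liminf_j\E_\gamma[\1_Z|\nabla u_j|].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sq}}\label{sec:sq}

\begin{fact}[\cite{KORW08}]\label{fact:foam}
There is a set $F\subseteq\R^M$ with Euclidean perimeter $O(\sqrt M)$ whose translates by $\Z^M$ partition $\R^M$ up to a null set.
\end{fact}

\begin{lemma}[A Moment-Matching Set With Little Boundary]\label{lem:foam}
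Let $k,m\ge1$ and $M=8(k+m)$. There is a set $R\subseteq\R^M$ with $\gamma(R)=2^{-m}$ and $\Gamma(R)\le C2^{-m}\sqrt M$ whose indicator is independent of every set of $k$ coordinates.
\end{lemma}

\begin{proof}
A uniformly random vector in $\mathbb F_2^M$ has weight at most $k$ with probability at most $e^{-M/8}<2^{-m}$. So there is a matrix $\mathbf H\in\mathbb F_2^{m\times M}$ for which every nontrivial combination of rows has weight more than $k$. This matrix has rank $m$ after the deletion of any $k$ columns.

Let $\wt R$ be the union of the tiles $F+v$ over all $v\in\Z^M$ with $\mathbf Hv=0\bmod2$. View $\wt R$ as a subset of the torus $(\R/2\Z)^M$ with its uniform probability measure. It consists of $2^{M-m}$ tiles, so it has measure $2^{-m}$ and normalized perimeter at most $C2^{-m}\sqrt M$.

Fix $k$ coordinates. Choose $2^m$ integer vectors $v$ that vanish on these coordinates and whose images $\mathbf Hv$ exhaust $\mathbb F_2^m$. The translates $\wt R+v$ partition the torus, and translation by $v$ preserves every slice on which the $k$ coordinates are fixed. So $\wt R$ has measure $2^{-m}$ in almost every such slice.

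Let $R$ be the preimage of $\wt R$ under $y\mapsto(2\Phi(y_i))_{i\le M}$. This map acts coordinatewise, is $1$-Lipschitz, and sends $\gamma$ to the uniform measure. Hence $R$ inherits all three properties.
\end{proof}

Take $m=\lfloor\log_2(1/w_0)\rfloor$. Then $1\le m\le k$, $2^{-m}\le2w_0$, and $2^mw\le1$ on $Z$. For $y''\in\R^{k+1}$, let $U(y'')=\sum_i\Phi(y_i'')\bmod1$. This variable is uniform on the circle, is independent of any $k$ coordinates, and has $|\nabla U|\le\sqrt{k+1}$. Let $n=M+k+1$, so that $n\le d^{1/8}$. For a matrix $Y\in\R^{n\times(d-1)}$ with orthonormal rows, write $Yy=(y',y'')$ and define
\[
S_Y=Z\setminus\{(z,y):y'\in R\text{ and }U(y'')\le2^mw(z)\}.
\]

\paragraph{The instance is valid.} In each slice of $Z$ the removed fraction is exactly $w(z)$, so $\gamma(S_Y)>\alpha$. Smooth the indicator of $\{U\le2^mw(z)\}$ by averaging over small shifts of $U$. The resulting function $u$ satisfies $\E[\1_Z|\nabla u|]\le2\gamma(Z)\sqrt{k+1}+2^mw_0$. The product rule and~\eqref{eq:per} give
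\[
\Gamma(S_Y)\le0.8+2\alpha\,\Gamma(R)+2^{-m}\big(4\alpha\sqrt{k+1}+1\big)\le0.8+C\eps\alpha^3\sqrt k+C\eps<\Gamma .
\]

\paragraph{The instance is hard.} The density of the alternative with respect to $\cP_0$ is $1+\xi_Y$, where $\xi_Y=\1_{S_Y}/(1-w)-1$ and $|\xi_Y|\le1$. For each fixed $z$, the function $\xi_Y$ depends only on $Yy$. It is orthogonal to all polynomials of degree at most $k$, because each monomial involves at most $k$ coordinates. Under $\cP_0$, the vector $y$ is standard Gaussian and independent of $z$. Expanding in Hermite polynomials in the singular bases of $YY'^\top$ gives
\[
|\E_{\cP_0}\xi_Y\xi_{Y'}|\le\|YY'^\top\|_2^{k+1}.
\]
Two random unit vectors have inner product larger than $d^{-3/8}$ in absolute value with probability at most $2e^{-\Omega(d^{1/4})}$. So there is a family $\mathcal Y$ of $\exp(\Omega(d^{1/4}))$ matrices with $\|YY'^\top\|_2\le d^{-1/4}$ for all distinct pairs.

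Let $\tau=d^{-k/8}$. Suppose that a query $h$ has $|\E_{\cP_0}h\xi_Y|>\tau$ for $N$ members of $\mathcal Y$. Summing with signs and using Cauchy--Schwarz gives $N^2\tau^2\le N+N^2d^{-(k+1)/4}$, so $N\le2d^{k/4}$. Now answer every query by its exact value under $\cP_0$. After fewer than $\exp(cd^{1/4})$ queries of tolerance at least $\tau$, these answers are valid for $99\%$ of $\mathcal Y$. The output would then be within $\eps$ of $\nu_0$ with probability at least $2/3$, and within $\eps$ of $\gamma$ with probability at least $2/3-0.01$. This is impossible.\qed

\subsection{Proof of Theorem~\ref{thm:info}}\label{sec:info}

Let $G$ be a tensor of order $k$ on $\R^{d-1}$ with independent standard Gaussian entries. Define
\[
f(y)=\langle G,(y/|y|)^{\otimes k}\rangle,\qquad S_G=Z\cap\{\Phi(f(y))>w(z)\}.
\]
For fixed $y$, the value $f(y)$ is standard Gaussian and independent of $\nabla f(y)$, and $\E_G|\nabla f(y)|^2=k(d-2)/|y|^2$. Averaging over $y$ gives $\E|\nabla f|^2=k(d-2)/(d-3)\le2k$.

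\paragraph{The instance is valid.} Let $u_\delta=\clip((\Phi(f)-w)/\delta)$. The variable $\Phi(f)$ is uniform and $\varphi(f)=\cI(\Phi(f))$. By Fatou's lemma,
\[
\E_G\liminf_{\delta\to0}\E_\gamma[\1_Z|\nabla u_\delta|]\le\E_\gamma\big[\1_Z\big(\cI(w)\sqrt{2k}+|w'|\big)\big]\le2\alpha\,\cI(w_0)\sqrt{2k}+w_0\le\Gamma/1000 ,
\]
by the choice of $k$. Also $\E_G\gamma(Z\setminus S_G)\le w_0\gamma(Z)$. By~\eqref{eq:per} and Markov's inequality, with probability $0.98$ we have $\Gamma(S_G)<\Gamma$ and $\gamma(S_G)>\alpha$.

\paragraph{The instance is hard.} Generate $n$ samples by rejection. Draw $x_i=(z_i,y_i)\sim\gamma$, and accept $x_i$ if it lies in $Z$ and $\Phi(f(y_i))>w(z_i)$. Consider also a second experiment in which the values $f(y_i)$ are replaced by independent standard Gaussians. It produces independent samples from $\cP_0$ and accepts with probability at least $\alpha$. So it finishes within $N=\lceil100n/\alpha\rceil$ draws with probability $0.99$.

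Given $x_1,\dots,x_N$, the vector $(f(y_i))_{i\le N}$ has law $\cN(0,\Lambda)$, where $\Lambda_{ij}=\cos^k\angle(y_i,y_j)$. For $i\ne j$,
\[
\E\Lambda_{ij}^2\le\frac{(2k-1)!!}{(d-1)^k}\le\Big(\frac{k}{d-1}\Big)^k .
\]
We have $\tv(\cN(0,\Lambda),\cN(0,I))\le\frac32\|\Lambda-I\|_F$ by~\cite{DMR18}. So the outputs of the two experiments are at total variation distance at most $0.01+\frac32N(k/(d-1))^{k/2}$. If $n<c\alpha((d-1)/k)^{k/2}$, this is at most $0.1$. But an estimator with accuracy $\eps$ distinguishes the experiments with advantage at least $1/3-0.02$.\qed

\begin{remark}
Both proofs also apply with $w(z)=1-e^{-\lambda(z+2\alpha)}$ and $w_0=4\lambda\alpha$. Then $\nu_0$ is a translate of $\gamma$. So the lower bounds hold for mean estimation with identity covariance, the setting of~\cite{DKPZ24}, with $\alpha^4$ in place of $\alpha^6$.
\end{remark}

\begin{thebibliography}{KORW08}\small
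\bibitem[ADG17]{ADG17} L. Ambrosio, S. Di Marino, and N. Gigli. Perimeter as relaxed Minkowski content in metric measure spaces. \emph{Nonlinear Anal.} 153, 2017.
\bibitem[Bob97]{Bob97} S. Bobkov. An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25, 1997.
\bibitem[CW01]{CW01} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 2001.
\bibitem[DGTZ18]{DGTZ18} C. Daskalakis, T. Gouleakis, C. Tzamos, and M. Zampetakis. Efficient statistics, in high dimensions, from truncated samples. FOCS 2018.
\bibitem[DIKM26]{DIKM26} I. Diakonikolas, G. Iakovidis, D. Kane, and M. Ma. Gaussian partitioning for reliable learning of multi-index models. arXiv:2611.05264.
\bibitem[DKPZ21]{DKPZ21} I. Diakonikolas, D. Kane, T. Pittas, and N. Zarifis. The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. COLT 2021.
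\bibitem[DKPZ24]{DKPZ24} I. Diakonikolas, D. Kane, T. Pittas, and N. Zarifis. Statistical query lower bounds for learning truncated Gaussians. COLT 2024.
\bibitem[DKS17]{DKS17} I. Diakonikolas, D. Kane, and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.
\bibitem[DMR18]{DMR18} L. Devroye, A. Mehrabian, and T. Reddad. The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.
\bibitem[DS14]{DS14} A. De and R. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. STOC 2014.
\bibitem[HMP24]{HMP24} R. Herry, D. Malicet, and G. Poly. Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749.
\bibitem[KKMS08]{KKMS08} A. Kalai, A. Klivans, Y. Mansour, and R. Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.} 37, 2008.
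\bibitem[KMKC26]{KMKC26} A. Kouridakis, A. Mehrotra, A. Kalavasis, and C. Caramanis. Linear regression with unknown truncation beyond Gaussian features. arXiv:2602.12534.
\bibitem[KORW08]{KORW08} G. Kindler, R. O'Donnell, A. Rao, and A. Wigderson. Spherical cubes and rounding in high dimensions. FOCS 2008.
\bibitem[KOS08]{KOS08} A. Klivans, R. O'Donnell, and R. Servedio. Learning geometric concepts via Gaussian surface area. FOCS 2008.
\bibitem[KTZ19]{KTZ19} V. Kontonis, C. Tzamos, and M. Zampetakis. Efficient truncated statistics with unknown truncation. FOCS 2019.
\bibitem[Led94]{Led94} M. Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. \emph{Bull. Sci. Math.} 118, 1994.
\bibitem[LMZ24]{LMZ24} J. H. Lee, A. Mehrotra, and M. Zampetakis. Efficient statistics with unknown truncation, polynomial time algorithms, beyond Gaussians. FOCS 2024. arXiv:2410.01656.
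\bibitem[LMZ26a]{LMZ26a} J. H. Lee, A. Mehrotra, and M. Zampetakis. Smoothed analysis of learning from positive samples. STOC 2026. arXiv:2504.10428.
\bibitem[LMZ26b]{LMZ26b} J. H. Lee, A. Mehrotra, and M. Zampetakis. A note on non-negative $L_1$-approximating polynomials. arXiv:2605.08072.
\bibitem[LSSW26]{LSSW26} H. Liu, D. N. Sridharan, D. Steurer, and M. Wiedmer. Fast algorithms for learning a Gaussian under halfspace truncation with optimal sample complexity. arXiv:2606.27298.
\bibitem[NP12]{NP12} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem[PSW26]{PSW26} L. Pesenti, L. Slot, and M. Wiedmer. Agnostic learning in (almost) optimal time via Gaussian surface area. arXiv:2603.06027.
\bibitem[VW26]{VW26} A. V\'ari-Kakas and M. Wiedmer. A general approach to polynomial-time truncated learning via low-degree moments. arXiv:2612.08812.
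\end{thebibliography}

\appendix
\section{Proofs Deferred From the Main Body}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Recall that $\nabla^2A(\theta)=\Cov_{\cE(\theta)}(t)$. For $r\le1/(2K)$ and $\|b\|_\star\le1/(2K)$, Taylor's theorem gives
\[
0\le\log\E_\nu e^{b^\top(t-\E_\nu t)}\le K\|b\|_\star^2/2 .
\]
Together with $\Var_\nu(b^\top t)\ge\|b\|_\star^2/K$, this shows that the elements of $V$ are sub-exponential, which is the moment bound. For $b=\ts-\theta$, the function $q$ is $b^\top(t-\E_\nu t)$ minus the logarithm above. So $|\E_\nu q|\le Kr^2/2$ and $\E_\nu e^{c|q|/r}\le C$. The remaining upper bounds follow from $|e^q-1-q|\le q^2e^{|q|}$.

For the converse, let $b=\theta-\ts$ and
\[
B(s)=\tfrac12\big(A(\ts)+A(\ts+sb)\big)-A(\ts+sb/2),\qquad s\in[0,1].
\]
By convexity of $A$, the function $B$ is non-decreasing. It is at least $s^2\|b\|_\star^2/(8K)$ as long as $s\|b\|_\star\le1/K$. Moreover, $e^{-B(1)}$ is the Hellinger affinity of $\cE(\theta)$ and $\nu^\star$, which is at least $1-\tv(\cE(\theta),\nu^\star)$. A small total variation distance thus forces $\|b\|_\star\le1/K$, and then gives the claimed bound.
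\end{proof}

\begin{proof}[Proof of~\eqref{eq:sampling}]
Let $\phi=(\phi_1,\dots,\phi_N)$ be an orthonormal basis of $\Pol_L$ under $\nu$, so that $N\le(d+1)^L$. By Fact~\ref{fact:cw}, $\|\phi_i\|_8\le C^L$. By Lemma~\ref{lem:local}, $\|\mathrm d\cP/\mathrm d\nu\|_2\le C/\alpha$. Chebyshev's inequality therefore estimates all of $\E_{\cP}[\1_S\phi_i]$, $\E_\nu[\1_S\phi_i\phi_j]$, and $\E_\nu[\phi_i\phi_j]$ to within $\eta/N$, using the stated number of samples. This gives the last two claims of~\eqref{eq:sampling}. It also shows that the empirical and true $L_2$ norms on $\Pol_L$ agree within a factor $2$. In particular, $\cT_\eta$ and $\wh\cT$ lie in the ball $\|g\|_2\le4$.

For the first claim, it now suffices that the empirical mean of $(|b^\top\phi|-1)_+^2$ is within $\eta^2$ of its expectation, for all $|b|\le4$. Points with $|\phi|>R$ contribute at most $16\,\E|\phi|^4/R^2$ in expectation. For $R=\poly(d^L/(\eta\delta))$, Markov's inequality makes both their true and their empirical contributions at most $\eta^2/4$, simultaneously for all $b$. On the remaining points, the function is bounded by $16R^2$ and is $8R^2$-Lipschitz in $b$. Hoeffding's inequality and a union bound over a net of size $(CR/\eta)^{2N}$ complete the proof.
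\end{proof}

\end{document}
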